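\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\om}{\omega}
\newcommand{\Baire}{\om^\om}
\newcommand{\upto}{\upharpoonright}
\newcommand{\fr}{{}^{\frown}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bU}{\mathbf{\Upsilon}}
\newcommand{\Inf}{{\sf Inf}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm od}}

\title[Louveau's theorem beyond the Borel sets]{Louveau's theorem beyond the Borel sets:\\ Projective Wadge classes and the section problem}
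\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Louveau, two $\Sigma^1_1$ sets which are separated by a $\bS^0_\xi$ set, for a recursive $\xi$, are separated by one with a $\Delta^1_1$ code.
Assuming projective determinacy, we prove the corresponding theorem for the projective hierarchy:
If $1\leq k\leq 2n$, then two $\Sigma^1_{2n+1}$ sets which are separated by a $\bS^1_k$ set are separated by one with a $\Delta^1_{2n+1}$ code.
More generally, we obtain such an effectivization for every Wadge class contained in $\bS^1_{2n}$, which solves the section problem for these classes, and for $\Delta^1_{2n}$ functions into countable better-quasi-orders.
On the other hand, the full analogue of Louveau's theorem on Borel Wadge classes is false: It fails for cofinally many Wadge classes contained in $\bD^1_3$.
\end{abstract}

\maketitle

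\section{Introduction}

\subsection{Summary}
In \cite{Lou80}, Louveau proved that, for a recursive ordinal $\xi$, any two $\Sigma^1_1$ sets which can be separated by a $\bS^0_\xi$ set can be separated by one with a $\Delta^1_1$ code.
This gave the solution of the section problem: If all sections of a Borel subset of the plane are $\bS^0_\xi$, then $\bS^0_\xi$-codes of the sections can be chosen by a Borel function.
He later extended the theorem to the Borel Wadge classes \cite{Lou83}, and proofs by games were found by Louveau--Saint Raymond \cite{LSR87,LSR88} and Day--Greenberg--Harrison-Trainor--Turetsky \cite{DGHT}.
Kihara--Sasaki \cite{KS21} carried it over to the Wadge classes of Borel functions described by Kihara--Montalb\'an \cite{KM19}, in the form of extension and domination theorems.

Under projective determinacy, the odd levels $\Delta^1_{2n+1}$ are the higher analogues of $\Delta^1_1$.
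It is thus natural to ask whether a $\Delta^1_3$ set which is analytic, or $\bS^1_2$, or in some other Wadge class below $\bD^1_3$, has a $\Delta^1_3$ code for that class.
Borel sets at the higher levels of the analytical hierarchy were studied by Louveau \cite{Lou82}, and a related basis theorem for countable ordinals is due to Kechris \cite{Kec75}.
Our concern is with the non-Borel classes.
For these, uniformization only yields a $\Delta^1_4$ code.
Moreover, the proofs mentioned above rely on a description of the given class from below, whereas beyond the Borel sets the corresponding analysis takes all classes closed under Borel preimages as primitive; see Carroy--Medini--M\"uller \cite{CMM22}.

In this article, we show that Louveau's separation theorem holds throughout the projective hierarchy.
For $1\leq k\leq 2n$, two $\Sigma^1_{2n+1}$ sets which are separated by a $\bS^1_k$ set are separated by a set which is $\Sigma^1_k$ in a $\Delta^1_{2n+1}$ real (Theorem \ref{thm:separation}).
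We also prove a domination theorem in the style of Kihara--Sasaki for an {\em arbitrary} $\Delta^1_{2n}$ function into a countable better-quasi-order (Theorem \ref{thm:domination}).
Together, these solve the section problem for $\bD^1_{2n+1}$ sets and every Wadge class contained in $\bS^1_{2n}$ (Corollary \ref{cor:section}).
In particular, each projective Wadge class satisfies Louveau's theorem at all sufficiently high odd levels.

The Borel case suggests that the same should be true of every Wadge class contained in $\bD^1_{2n+1}$.
We refute this.
There is a non-self-dual Wadge class, consisting of unions of $\aleph_1$ many $\bP^1_2$ sets and contained in $\bD^1_3$, for which the section problem for $\bD^1_3$ sets has a negative answer.
Indeed, the answer is negative for cofinally many Wadge classes in $\bD^1_3$ (Theorem \ref{thm:failure}).

The positive proofs use neither descriptions of classes nor the Gandy--Harrington topology (for its third-level version, see \cite{CMSS}).
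As in Louveau--Saint Raymond \cite{LSR87}, we unfold a Wadge game by asking one player for a witness.
The witness must be kept from the opponent.
To this end, the first player plays the opponent's own strategy together with a dummy real, and the witness is decoded from these after the play is over (Section \ref{sec:hiding}).
A winning strategy of the opponent is then correct for all but countably many values of the dummy real, and a Ramsey-theoretic argument removes the dummy real (Section \ref{sec:elimination}).
The counterexample is based on the analysis of indiscernibles by Paris \cite{Par74} and Harrington--Kechris \cite{HK77}.

\subsection{Preliminaries}
{\em Throughout this article we work in {\rm ZFC} with projective determinacy, and $n\geq 1$ is a fixed integer.}
Our reference for effective descriptive set theory is Moschovakis \cite{Mos09}.
The lightface facts below, and the results of Sections \ref{sec:hiding}--\ref{sec:main}, relativize to any real.

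A real is an element of $\Baire$, and $x\oplus y$ is the real obtained by interleaving $x$ and $y$.
Finite tuples of reals and integers are identified with reals.
For $C\subseteq\Baire\times\Baire$, put $C_p=\{t:(p,t)\in C\}$.
A set $S$ {\em separates $A_0$ from $A_1$} if $A_0\subseteq S$ and $S\cap A_1=\emptyset$.
For each $k\geq1$ we fix a $\Sigma^1_k$ set $U_k$ such that every $\Sigma^1_k(a)$ set is of the form $\{y:a'\oplus y\in U_k\}$ for some $a'\leq_Ta$.

A {\em code} of a continuous function $\theta\colon\Baire\to\Baire$ is a monotone map $c\colon\om^{<\om}\to\om^{<\om}$, viewed as a real, with $\theta(y)=\bigcup_mc(y\upto m)$.
We write $A\leq_WB$ if $A=\theta^{-1}[B]$ for some continuous $\theta$, and call $\{A:A\leq_WB\}$ the {\em Wadge class} of $B$.
For an infinite set $Y\subseteq\om$, let $[Y]^\om$ be the set of its infinite subsets, and put $Y^-=Y\setminus\{\min Y\}$.
A quasi-order $Q$ is a {\em better-quasi-order (bqo)} if, for every infinite $H\subseteq\om$ and every locally constant $G\colon[H]^\om\to Q$, there is $Y$ with $G(Y)\leq_QG(Y^-)$.
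The two-element antichain is a bqo.

In our games, Players I and II alternately play integers, and Player I begins.
When Player I builds several reals, he plays one digit of each in every round.
Every real $s$ is regarded as a strategy for Player II, and $s\ast r$ denotes the real produced by $s$ when Player I plays $r$.

\begin{fact}[Periodicity theorems; {\cite[Sections 6B--6E]{Mos09}}]\label{fact:periodicity}
\leavevmode
\begin{enumerate}
\item The classes $\Pi^1_{2n-1}$ and $\Sigma^1_{2n}$ have the prewellordering, reduction, and uniformization properties.
\item If the set of plays won by Player II is $\Sigma^1_{2n}$ and she has a winning strategy, then she has a $\Delta^1_{2n+1}$ winning strategy.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Sections 4D, 4F and 6E]{Mos09}}]\label{fact:delta}
Let $k$ be odd.
\begin{enumerate}
\item The relation ``$t\in\Delta^1_k(p)$'' is $\Pi^1_k$.
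\item Every member of a countable $\Sigma^1_k(p)$ set is $\Delta^1_k(p)$.
\item If $P$ is $\Pi^1_k$, then so is $\{u:(\exists c\in\Delta^1_k(u))\,P(u,c)\}$.
If this set is $\Baire$, then there is a $\Delta^1_k$ function $f$ such that $P(u,f(u))$ holds for all $u$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Section 6A]{Mos09}}; Harrington--Kechris \cite{HK81}]\label{fact:regularity}
Every projective set has the Baire property, and is either countable or contains a Cantor set.
Every projective set $S\subseteq[\om]^\om$ is Ramsey: Each infinite subset of $\om$ has an infinite subset $H$ which is homogeneous for $S$, that is, $[H]^\om\subseteq S$ or $[H]^\om\cap S=\emptyset$.
\end{fact}

\section{Hiding witnesses}\label{sec:hiding}

\subsection{Uncountable sections}
We begin with a standard complexity calculation.

\begin{obs}\label{obs:uncountable}
Let $E\subseteq\Baire\times\Baire$.
\begin{enumerate}
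\item If $E$ is $\Sigma^1_{2n-1}$, then so is $\{p:E_p\mbox{ is uncountable}\}$.
\item If $E$ is $\Sigma^1_{2n}$, then so is $\{p:E_p\mbox{ is uncountable}\}$.
Moreover, some function with a $\Sigma^1_{2n}$ graph assigns to each $p$ in this set a code of a continuous injection $e_p\colon\Baire\to E_p$.
\end{enumerate}
\end{obs}

\begin{proof}
(1) By Fact \ref{fact:delta}, $E_p$ is uncountable if and only if it has a member which is not $\Delta^1_{2n-1}(p)$, and this condition is $\Sigma^1_{2n-1}$.

(2) By uniformization, write $E(p,t)\iff\exists v\,P(p,t,v)$, where $P$ is $\Pi^1_{2n-1}$ and there is at most one such $v$.
Let $P'(p,c)$ state that $c$ codes a continuous injection of $\Baire$ into $P_p=\{(t,v):P(p,t,v)\}$.
This relation is $\Pi^1_{2n-1}$.
By Fact \ref{fact:regularity}, $E_p$ is uncountable if and only if $\exists c\,P'(p,c)$.
Uniformize $P'$, and let $e_p$ be the first coordinate of the chosen injection.
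It is injective by the uniqueness of $v$.
\end{proof}

\subsection{Decoding}
By inverting $e_p$, we can let the points of an uncountable section encode arbitrary reals.
However, this decoding is undefined on countable sections, and countability is not a $\Sigma^1_{2n}$ condition.
Our games need a decoding which is defined on the entire set.

\begin{lemma}[Decoding]\label{lem:decoding}
For every $\Sigma^1_{2n}$ set $C\subseteq\Baire\times\Baire$, there is a function $D\colon C\to\Baire$ with a $\Sigma^1_{2n}$ graph such that
\[C_p\mbox{ is uncountable}\implies\{D(p,t):t\in C_p\}=\Baire.\]
\end{lemma}

\begin{proof}
Write $C(p,t)\iff\exists v\,P(p,t,v)$, where $P$ is $\Pi^1_{2n-1}$ and there is at most one such $v$.
Fix a $\Pi^1_{2n-1}$-norm $\varphi$ on $P$.
Thus, there is a $\Sigma^1_{2n-1}$ relation $\preceq$ such that, whenever $r\in P$,
\[r'\preceq r\iff r'\in P\mbox{ and }\varphi(r')\leq\varphi(r).\]
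Let $W(p,t,v)$ state that $\{(t',v'):(p,t',v')\preceq(p,t,v)\}$ is uncountable.
By Observation \ref{obs:uncountable} (1), $W$ is $\Sigma^1_{2n-1}$.
Define
\[E(p,t)\iff\exists v\,[P(p,t,v)\land W(p,t,v)].\]
Then $E$ is $\Sigma^1_{2n}$.
By the uniqueness of $v$, the set $C\setminus E$ is defined by the same formula with $\neg W$ in place of $W$, so it is $\Sigma^1_{2n}$ as well.

\begin{claim}\label{claim:E}
If $E_p$ is nonempty, then $C_p$ is uncountable.
If $C_p$ is uncountable, then so is $E_p$.
\end{claim}

\begin{proof}
The projection $P_p\to C_p$ is a bijection, which gives the first assertion.
For the second, take a Cantor set $Z\subseteq P_p$, and put $M=Z\setminus W_p$.
Consider the projective set
\[\{(r',r)\in M\times M:\varphi(p,r')\leq\varphi(p,r)\}.\]
For each $r$ it contains only countably many pairs $(r',r)$, so it is meager in $Z\times Z$ by the Kuratowski--Ulam theorem.
As $M\times M$ is the union of this set and its converse, $M$ is meager in $Z$.
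Hence $Z\cap W_p$ is uncountable, and it projects injectively into $E_p$.
\end{proof}

Let $p\mapsto e_p$ be given by Observation \ref{obs:uncountable} (2) for $E$.
By Claim \ref{claim:E}, $e_p$ is defined whenever $E_p\neq\emptyset$.
For $t\in C_p$, put
\[D(p,t)=\begin{cases}
e_p^{-1}(t)&\mbox{if $t\in E_p$ and $t\in{\rm ran}(e_p)$},\\
0^\om&\mbox{if $t\in E_p$ and $t\notin{\rm ran}(e_p)$},\\
0^\om&\mbox{if $t\in C_p\setminus E_p$}.
\end{cases}\]
Each clause is $\Sigma^1_{2n}$, since ``$t\notin{\rm ran}(e_p)$'' is $\Pi^1_1$ in $t$ and the code of $e_p$.
If $C_p$ is uncountable, then $e_p$ is defined, and $D(p,e_p(v))=v$ for all $v$.
\end{proof}

We call such a function $D$ a {\em decoder} for $C$.

\section{Variable-elimination}\label{sec:elimination}

\subsection{Passing}
As usual in Wadge games, we allow Player II to pass.
Let $\Inf$ be the set of reals with infinitely many nonzero entries.
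For $x\in\Inf$, let $\bar{x}$ be the result of deleting the zeros from $x$ and subtracting $1$ from the other entries.
For every continuous $\theta$ there is a strategy $s$ such that $s\ast y\in\Inf$ and $\overline{s\ast y}=\theta(y)$ for all $y$.
Conversely, if $s\ast y\in\Inf$ for all $y$, then $y\mapsto\overline{s\ast y}$ is continuous and has a code recursive in $s$.

\subsection{Removing a dummy variable}
For Borel functions, one can remove a variable by applying the Vaught transform to each set in a description of the function; see Selivanov \cite{Sel19} and \cite[Section 4.3]{KS21}.
The next lemma is a substitute which needs no description.
Its proof composes infinitely many copies of a strategy, as in the arguments of Martin--Monk and van Engelen--Miller--Steel \cite{EMS87}.

\begin{lemma}[Elimination]\label{lem:elimination}
Let $\leq_Q$ be a bqo on a set $Q\subseteq\om$, let $g\colon\Baire\to Q$ be projective, and let $h\colon\Baire\times\Baire\to\Baire$ be continuous.
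Consider the game in which Player I builds $y$, Player II builds $x$, and Player II wins if and only if
\[x\in\Inf\quad\mbox{and}\quad\{t:g(h(y,t))\leq_Qg(\bar{x})\}\mbox{ is uncountable}.\]
Then Player II has a winning strategy.
\end{lemma}

\begin{proof}
The game is projective.
So, suppose toward a contradiction that Player I has a winning strategy, and let $y(x)$ be its response to $x$.
Choose a strategy $s$ with $\overline{s\ast(y,t)}=h(y,t)$ for all $y$ and $t$, and put $\Phi(x,t)=s\ast(y(x),t)$.
Then $\Phi$ takes values in $\Inf$, and $\Phi(x,t)\upto(m+1)$ depends only on $x\upto m$ and $t\upto(m+1)$.
Since Player I wins, for every $x\in\Inf$,
\begin{equation}\label{eq:countable}
\{t:g(\overline{\Phi(x,t)})\leq_Qg(\bar{x})\}\mbox{ is countable}.
\end{equation}

\medskip

{\bf Step 1.}
Identify $X\in[\om]^\om$ with its enumeration $X(1)<X(2)<\cdots$.
Put $X^\ev=\{X(2),X(4),\dots\}$, and let $X^\od$ be the real $(X(1),X(3),\dots)$.
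Define reals $x_X$, for $X\in[\om]^\om$, by the equations
\[x_X=\Phi(x_{X^\ev},X^\od).\]
These determine $x_X\upto m$, for all $X$ simultaneously, by recursion on $m$, and the map $X\mapsto x_X$ is continuous.
Each $x_X$ is a value of $\Phi$, so it belongs to $\Inf$.
Thus $G(X)=g(\overline{x_X})$ defines a projective function.

By Fact \ref{fact:regularity}, let $H$ be homogeneous for $\{X:G(X)\leq_QG(X^\ev)\}$.
Consider the sets $X\subseteq H$ such that
\[X(2m)=H(3m)\quad\mbox{and}\quad X(2m-1)\in\{H(3m-2),H(3m-1)\}\]
for all $m\geq 1$.
There are uncountably many of them; they have the same even part and distinct odd parts.
By (\ref{eq:countable}), only countably many satisfy $G(X)\leq_QG(X^\ev)$.
Hence, by homogeneity,
\[G(X)\not\leq_QG(X^\ev)\quad\mbox{for all }X\in[H]^\om.\]

\medskip

{\bf Step 2.}
We replace $X\mapsto X^\ev$ by the usual shift.
This is an instance of Pequignot's result on generalized shifts \cite[Section 4.2]{Peq17}; we give the formula for our case.
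For $Y\in[\om]^\om$ and $2^k\leq m<2^{k+1}$, put
\[\psi_Y(m)=H\big(m\cdot 2^{Y(k+1)-k}\big).\]
As $Y(k+1)\geq k$, the argument of $H$ is an integer in $[2^{Y(k+1)},2^{Y(k+1)+1})$.
It follows that $\psi_Y$ is strictly increasing, so $\psi_Y\in[H]^\om$.
Moreover,
\[\psi_Y(2m)=H\big(m\cdot 2^{Y(k+2)-k}\big)=\psi_{Y^-}(m).\]
Therefore, the projective function $G'(Y)=G(\psi_Y)$ satisfies $G'(Y)\not\leq_QG'(Y^-)$ for all $Y$.

\medskip

{\bf Step 3.}
By Fact \ref{fact:regularity}, choose infinite sets $H_0\supseteq H_1\supseteq\cdots$, with minima $m_0<m_1<\cdots$, such that $H_q$ is homogeneous for $\{Z:G'(F\cup Z)=q\}$ for every $F\subseteq\{m_i:i<q\}$.
Put $H'=\{m_i:i\in\om\}$.
For $Y\in[H']^\om$, whether $G'(Y)=q$ depends only on $Y\cap\{m_i:i<q\}$.
Thus $G'$ is locally constant on $[H']^\om$.
This contradicts the assumption that $Q$ is a bqo.
\end{proof}

\section{Louveau-type effectivization}\label{sec:main}

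\subsection{Main results}
Our first result is the separation theorem for the projective classes.

\begin{theorem}[Effective separation]\label{thm:separation}
Let $1\leq k\leq 2n$, and let $A_0,A_1\subseteq\Baire$ be $\Sigma^1_{2n+1}$.
If some $\bS^1_k$ set separates $A_0$ from $A_1$, then there is a $\Delta^1_{2n+1}$ real $a$ such that some $\Sigma^1_k(a)$ set separates $A_0$ from $A_1$.
In particular,
\[\bS^1_k\cap\Delta^1_{2n+1}=\bigcup_{a\in\Delta^1_{2n+1}}\Sigma^1_k(a).\]
\end{theorem}

By exchanging $A_0$ and $A_1$, the same holds for $\bP^1_k$.

Our second result concerns functions.
A relation $R\subseteq\Baire\times Q$ is {\em upward closed} if $R(y,q)$ and $q\leq_Qq'$ imply $R(y,q')$.

\begin{theorem}[Effective domination]\label{thm:domination}
Let $\leq_Q$ be a $\Delta^1_{2n+1}$ bqo on a set $Q\subseteq\om$, let $g\colon\Baire\to Q$ be a $\Delta^1_{2n}$ function, and let $R\subseteq\Baire\times Q$ be an upward closed $\Pi^1_{2n+1}$ relation.
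Suppose that some continuous function $\theta$ satisfies $R(y,g(\theta(y)))$ for all $y$.
Then some continuous function with a $\Delta^1_{2n+1}$ code does so.
\end{theorem}

For instance, let $f$ be a partial function from $\Baire$ to $Q$ with a $\Sigma^1_{2n+1}$ graph, and let $R(y,q)$ state that $f(y)\leq_Qq$ if $f(y)$ is defined.
The theorem then says that if $f$ is dominated by a function of the form $g\circ\theta$, then $\theta$ can be taken to have a $\Delta^1_{2n+1}$ code.
This is the form of the domination theorem of Kihara--Sasaki \cite[Theorem 5.3]{KS21}.
For total $f$, it says that a $\Delta^1_{2n+1}$ function which is Wadge reducible to $g$ is so by a reduction with a $\Delta^1_{2n+1}$ code.

\begin{cor}\label{cor:wadge}
Let $B\in\bS^1_{2n}\cup\bP^1_{2n}$.
There is a real $b$ such that the following holds for all $u\geq_Tb$:
If $A_0,A_1$ are $\Sigma^1_{2n+1}(u)$ and some set $S\leq_WB$ separates $A_0$ from $A_1$, then so does $\theta^{-1}[B]$ for some continuous $\theta$ with a $\Delta^1_{2n+1}(u)$ code.
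If $B$ is $\Delta^1_{2n}$, then $b$ may be taken recursive.
\end{cor}

\begin{proof}
Suppose that $B$ is $\Delta^1_{2n}(b)$.
Apply Theorem \ref{thm:domination} relative to $u$, where $Q=\{0,1\}$ is the antichain, $g$ is the characteristic function of $B$, and $R(y,q)\iff y\notin A_q$.

Suppose that $B\in\bS^1_{2n}\setminus\bP^1_{2n}$.
By Wadge's lemma, $U_{2n}\leq_WB$.
Let $b$ code a reduction, and apply Theorem \ref{thm:separation} with $k=2n$ relative to $u$.
The remaining case follows by taking complements.
\end{proof}

\begin{cor}[Section theorem]\label{cor:section}
Let $B\in\bS^1_{2n}\cup\bP^1_{2n}$, and let $A\subseteq\Baire\times\Baire$ be $\bD^1_{2n+1}$.
Then $\{u:A_u\leq_WB\}$ is $\bP^1_{2n+1}$.
If $A_u\leq_WB$ for all $u$, then there is a $\bD^1_{2n+1}$ function $f$ such that $f(u)$ codes a continuous reduction of $A_u$ to $B$ for all $u$.
\end{cor}

\begin{proof}
Take $b$ as in Corollary \ref{cor:wadge} such that $A$ and $B$ are $\Delta^1_{2n+1}(b)$.
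The relation ``$c$ codes a continuous reduction of $A_u$ to $B$'' is $\Pi^1_{2n+1}(b)$.
If it holds for some $c$, then it holds for some $c\in\Delta^1_{2n+1}(u\oplus b)$ by Corollary \ref{cor:wadge}.
Now use Fact \ref{fact:delta} (3).
\end{proof}

For example, suppose that all sections of a $\bD^1_3$ set $A$ are analytic.
Taking $B=U_1$, we obtain a $\bD^1_3$ function which assigns to each $u$ a tree projecting to $A_u$.
Thus $A$ is the result of the Suslin operation applied to rectangles $S\times V$, with $S\in\bD^1_3$ and $V$ clopen.

\begin{example}
A standard argument shows that both the restriction to odd levels and some hypothesis beyond ZFC are needed.
Uniformize a universal $\Pi^1_{2n-1}$ subset of $\om\times\Baire$.
The result is a countable $\Delta^1_{2n}$ set $A$ such that every $\Delta^1_{2n}$ real is recursive in a member of $A$.
If $A$ were $\Sigma^1_1(a)$ with $a\in\Delta^1_{2n}$, then all its members would be hyperarithmetical in $a$.
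This is impossible, since the hyperjump of $a$ is $\Delta^1_{2n}$.
In $L$, the same argument refutes Theorem \ref{thm:separation} for $n=k=1$: Use the $\Delta^1_3$ set of $<_L$-least members of nonempty $\Pi^1_2$ sets.
\end{example}

\subsection{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:domination}]
Fix a $\Pi^1_{2n}$ set $F$ such that
\[\neg R(y,q)\iff\exists v\,F(y,q,v).\]
Define a $\Sigma^1_{2n}$ set $C$ by
\[t\in C_{(y,s,q)}\iff s\ast(y,s,t)\in\Inf\;\land\;g\big(\overline{s\ast(y,s,t)}\big)=q,\]
and let $D$ be a decoder for $C$.

\medskip

{\bf Step 1.}
Consider the game in which Player I builds reals $y,s,t$, and Player II builds a real $x$.
Player II wins if and only if $x\in\Inf$ and one of the following holds:
\begin{itemize}
\item[(i)] $x\neq s\ast(y,s,t)$.
\item[(ii)] For some $q$, we have $t\in C_{(y,s,q)}$ and $\neg F\big(y,q,D((y,s,q),t)\big)$.
\end{itemize}
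Since $C$, $\neg F$, and the graph of $D$ are $\Sigma^1_{2n}$, this condition is $\Sigma^1_{2n}$.

Player II wins by producing $x\in\Inf$ with $\bar{x}=\theta(y)$.
Indeed, suppose that (i) fails, and put $q=g(\theta(y))$.
Then $t\in C_{(y,s,q)}$, so $D((y,s,q),t)$ is defined.
Since $R(y,q)$ holds, $F(y,q,v)$ fails for every $v$, and we have (ii).
By Fact \ref{fact:periodicity} (2), Player II therefore has a $\Delta^1_{2n+1}$ winning strategy $\sigma$.

\begin{claim}\label{claim:correct}
If $C_{(y,\sigma,q)}$ is uncountable, then $R(y,q)$ holds.
\end{claim}

\begin{proof}
Otherwise, choose $v$ with $F(y,q,v)$.
As $D$ is a decoder, there is $t\in C_{(y,\sigma,q)}$ with $D((y,\sigma,q),t)=v$.
Let Player I play $(y,\sigma,t)$ against $\sigma$.
Then $x=\sigma\ast(y,\sigma,t)$, so (i) fails.
The sets $C_{(y,\sigma,q')}$, $q'\in Q$, are pairwise disjoint, so (ii) fails by the choice of $v$.
Thus $\sigma$ loses this play, a contradiction.
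\end{proof}

{\bf Step 2.}
Since $\sigma$ is winning, $h(y,t)=\overline{\sigma\ast(y,\sigma,t)}$ is a total continuous function, recursive in $\sigma$.
By Lemma \ref{lem:elimination}, Player II wins the game associated with $g$ and $h$.
By Observation \ref{obs:uncountable} (2), her winning condition there is $\Sigma^1_{2n}$ relative to $\sigma$ and $\leq_Q$.
Both parameters are $\Delta^1_{2n+1}$, so Fact \ref{fact:periodicity} (2) gives her a $\Delta^1_{2n+1}$ winning strategy.
This strategy induces a continuous function $\theta^\star$, with a $\Delta^1_{2n+1}$ code, such that
\[\{t:g(h(y,t))\leq_Qg(\theta^\star(y))\}=\bigcup_{q\leq_Qg(\theta^\star(y))}C_{(y,\sigma,q)}\]
is uncountable for every $y$.
As $Q$ is countable, $C_{(y,\sigma,q)}$ is uncountable for some $q\leq_Qg(\theta^\star(y))$.
By Claim \ref{claim:correct} we have $R(y,q)$, and hence $R(y,g(\theta^\star(y)))$.
\end{proof}

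This argument does not apply to a complete $\Sigma^1_{2n}$ set, whose complement cannot occur in a $\Sigma^1_{2n}$ winning condition.
In that case, we hide only one of the two witnesses.
The other is played openly, and is required to survive until Player II's real enters the complete set.
This follows the closed games of \cite{LSR87}, with the reduction property in place of the comparison of finite stages.

\begin{proof}[Proof of Theorem \ref{thm:separation}]
Let $S=\{y:a_0\oplus y\in U_k\}$ separate $A_0$ from $A_1$.

\medskip

{\bf Case 1.}
Assume that $k<2n$.
Then the characteristic function $g$ of $U_k$ is $\Delta^1_{2n}$.
Apply Theorem \ref{thm:domination} to the antichain $\{0,1\}$ and the relation $R(y,q)\iff y\notin A_q$.
We obtain a continuous $\theta$ with a $\Delta^1_{2n+1}$ code $a$ such that $\theta^{-1}[U_k]$ separates $A_0$ from $A_1$.
This set is $\Sigma^1_k(a)$.

\medskip

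{\bf Case 2.}
Assume that $k=2n$, and write $U=U_{2n}$.
For $i<2$, fix a $\Pi^1_{2n}$ set $F_i$ with $A_i=\{y:\exists w\,F_i(y,w)\}$.
By the reduction property, there are disjoint $\Sigma^1_{2n}$ sets
\[M\subseteq\{(x,y,w):x\in U\},\qquad N\subseteq\{(x,y,w):\neg F_0(y,w)\}\]
such that $M\cup N=\{(x,y,w):x\in U\mbox{ or }\neg F_0(y,w)\}$.
Define
\[t\in C_{(y,w,s)}\iff\big(s\ast(y,w,s,t),\,y,\,w\big)\in M,\]
and let $D$ be a decoder for the $\Sigma^1_{2n}$ set $C$.
Consider the game in which Player I builds $y,w,s,t$, and Player II builds $x$.
Player II wins if and only if one of the following holds:
\begin{itemize}
\item[(i)] $x\neq s\ast(y,w,s,t)$.
\item[(ii)] $(x,y,w)\in N$.
\item[(iii)] $t\in C_{(y,w,s)}$ and $\neg F_1\big(y,D((y,w,s),t)\big)$.
\end{itemize}
This condition is $\Sigma^1_{2n}$.

Player II wins by producing $x=a_0\oplus y$.
To see this, suppose that (i) and (ii) fail.
If $F_0(y,w)$ holds, then $y\in A_0\subseteq S$, so $x\in U$.
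In any case, therefore, $(x,y,w)\in M\cup N$, and so $(x,y,w)\in M$.
It follows that $t\in C_{(y,w,s)}$ and $x\in U$.
The latter means that $y\in S$, so $y\notin A_1$, and (iii) holds.

By Fact \ref{fact:periodicity} (2), let $\sigma$ be a $\Delta^1_{2n+1}$ winning strategy for Player II.
Put
\[S^\star=\{y:(\exists w)\;C_{(y,w,\sigma)}\mbox{ is uncountable}\}.\]
By Observation \ref{obs:uncountable} (2), $S^\star$ is $\Sigma^1_{2n}(\sigma)$.
We check that it separates $A_0$ from $A_1$.
Note that (i) fails whenever Player I plays $(y,w,\sigma,t)$ against $\sigma$.

Let $y\in A_0$, and choose $w$ with $F_0(y,w)$.
For every $t$, clause (ii) fails in the play $(y,w,\sigma,t)$, so (iii) holds.
Hence $C_{(y,w,\sigma)}=\Baire$, and $y\in S^\star$.

Next, suppose that $y\in S^\star\cap A_1$.
Choose $w$ such that $C_{(y,w,\sigma)}$ is uncountable, and $v$ such that $F_1(y,v)$ holds.
There is $t\in C_{(y,w,\sigma)}$ with $D((y,w,\sigma),t)=v$.
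In the play $(y,w,\sigma,t)$ against $\sigma$, we have $(x,y,w)\in M$, so (ii) fails.
By the choice of $v$, (iii) fails as well.
This contradicts the assumption that $\sigma$ is winning.
\end{proof}

\section{Failure of effectivization}\label{sec:failure}

\subsection{The counterexample}
In this section we show that, for $n=1$, Corollaries \ref{cor:wadge} and \ref{cor:section} do not extend to all $B\in\bD^1_3$.
Let $(P_e)_{e\in\om}$ be an effective enumeration of the $\Pi^1_2$ subsets of $\Baire\times\Baire$, and put
\[S_e=\{x:(\exists v\in L[x])\;P_e(x,v)\}.\]
By Shoenfield absoluteness, $x\in S_e$ if and only if $L[x]\models\exists v\,P_e(x,v)$.
We write $\{e\}^x$ for the $e$-th partial function recursive in $x$.

\begin{definition}
A {\em jump operator} is a $\bD^1_3$ function $J\colon\Baire\to\Baire$ such that $x$ is recursive in $J(x)$ by a fixed index, and such that, for some recursive function $\pi$,
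\[x'=\{e\}^x\implies J(x')=\{\pi(e)\}^{J(x)}.\]
Let $\Upsilon_J(a)$ be the collection of the sets $\{y:J(a\oplus y)\in S_e\}$ for $e\in\om$, and put $\bU_J=\bigcup_a\Upsilon_J(a)$.
\end{definition}

The basic example is $J={\rm id}$.
The class $\bU_{\rm id}$ contains $\bS^1_2\cup\bP^1_2$.
Each of its members is a union of $\aleph_1$ many $\bP^1_2$ sets, as one sees by restricting $v$ to $L_\alpha[a\oplus y]$ for $\alpha<\om_1$.

Recall that determinacy implies that $x^\#$ exists for every real $x$.
The map $x\mapsto x^\#$ has a $\Pi^1_2$ graph, so it is a $\Delta^1_3$ function, and every real in $L[x]$ is recursive in $x^\#$.

\begin{obs}\label{obs:class}
\leavevmode
\begin{enumerate}
\item If $S\in\Upsilon_J(a)$ and $c$ codes a continuous function $\theta$, then $\theta^{-1}[S]\in\Upsilon_J(a\oplus c)$.
\item $\bU_J$ is a non-self-dual Wadge class contained in $\bD^1_3$.
\item Every $\bD^1_3$ set belongs to $\bU_J$ for some jump operator $J$.
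\end{enumerate}
\end{obs}

\begin{proof}
(1) For any $d$ and $e$, the set of $x$ such that $\{d\}^x$ is total and belongs to $S_e$ is of the form $S_{e'}$.
Indeed, ``$v\in L[\{d\}^x]$'' is $\Sigma^1_2$, and if it holds, then both $v$ and a witness to it can be found in $L[x]$.
Now note that $J(a\oplus\theta(y))$ is recursive in $J((a\oplus c)\oplus y)$ by an index which is independent of $y$.

(2) The set $\{e\fr x:J(x)\in S_e\}$ is in $\bU_J$ by the same argument, and every set in $\bU_J$ is Wadge reducible to it.
The usual diagonal argument shows that $\bU_J$ is not self-dual.
Finally, whether $x\in S_e$ can be read off from $x^\#$.

(3) Given $B\in\bD^1_3$, let $J(x)$ be the join of $x$ and the set of all $e$ such that $\{e\}^x$ is total and belongs to $B$.
\end{proof}

\begin{theorem}[Failure of effectivization]\label{thm:failure}
Let $J$ be a $\Delta^1_3(b)$ jump operator.
There is a $\Delta^1_3(b)$ set $A\subseteq\Baire\times\Baire$ with the following properties:
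\begin{enumerate}
\item Every section $A_u$ belongs to $\bU_J$.
\item If $u\geq_Tb$ and $a\in\Delta^1_3(u)$, then $A_u\notin\Upsilon_J(a)$.
\item If $B$ is any set whose Wadge class is $\bU_J$, then no $\bD^1_3$ function assigns to each $u$ a code of a continuous reduction of $A_u$ to $B$.
\end{enumerate}
\end{theorem}

In particular, some $\Delta^1_3$ set belongs to $\bU_{\rm id}$ but has no $\Delta^1_3$ code for this class.
By (3), the failure cannot be repaired by adding a parameter or by choosing another complete set.

\subsection{Auxiliary tools}
We use the basic theory of sharps; see \cite[Chapter 18]{Jec03}.
The Silver indiscernibles for $L[a]$ form a closed unbounded class of ordinals, which are regular in $L[a]$ and generate $L[a]$ under the Skolem terms.
This class contains, and is unbounded in, every uncountable cardinal.
The indiscernibles are {\em remarkable}: If $(\vec{k},\vec{l})$ is an increasing tuple of them and $\tau(\vec{k},\vec{l})$ is an ordinal below $\min\vec{l}$, then its value is the same for all increasing $\vec{l}$ above $\vec{k}$.
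Here $\vec{k}$ may be empty.

By a {\em blueprint for $a$}, we mean an unbounded remarkable Ehrenfeucht--Mostowski set for $L[a]$.
This is an arithmetical notion.
A blueprint $E$ determines, for each limit ordinal $\lambda$, a model $M_\lambda(E)$ generated by indiscernibles $(c_\gamma)_{\gamma<\lambda}$.
We have $E=a^\#$ if and only if $M_\lambda(E)$ is well-founded for all countable limit $\lambda$.

\begin{fact}[Jensen's covering theorem \cite{DJ75}, relativized]\label{fact:covering}
{\rm ZFC} proves that, if $x$ is a real and $x^\#$ does not exist, then every set $Y$ of ordinals is contained in a set $Y'\in L[x]$ with $|Y'|\leq|Y|+\aleph_1$.
\end{fact}

The following lemma is essentially known.
It rests on the analysis of indiscernibles by Paris \cite{Par74}, and the version for $\Pi^1_2$ singletons is a theorem of Harrington--Kechris \cite{HK77}.
Since we need arbitrary $\Pi^1_2$ sets, we include a proof.

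\begin{lemma}\label{lem:paris}
Let $P$ be $\Pi^1_2$.
If $P(x,z)$ holds and $x^\#\notin L[x,z]$, then $P(x,z')$ holds for some $z'\in L[x^\#]$.
\end{lemma}

\begin{proof}
Put $a=x\oplus z$.
Let $I$ and $K$ be the classes of Silver indiscernibles for $L[x]$ and $L[a]$, respectively.
Terms $\tau$ are evaluated in $L[a]$, tuples from $K$ are increasing, and the cardinals $\aleph_i$ are those of the universe.

By remarkability, an ordinal $\xi$ lies outside $I$ if and only if it is definable in $L[x]$ from $x$, ordinals below $\xi$, and finitely many uncountable cardinals above $\xi$.
Moreover, these cardinals can be taken arbitrarily large.
Since they belong to $K$, it follows that
\begin{equation}\label{eq:invariant}
\mbox{whether $\tau(\vec{k})\in I$ does not depend on the tuple $\vec{k}$ from $K$.}
\end{equation}
In particular, $K\subseteq I$.

\begin{claim}\label{claim:one}
Every $\xi\in I$ has the form $\tau(\vec{k})$, where $\vec{k}$ is a tuple from $K$ with at most one entry $\leq\xi$.
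\end{claim}

\begin{proof}
Write $\xi=\tau(k_1,\dots,k_r)$ with as few entries $\leq\xi$ as possible, and suppose that $k_2\leq\xi$.
Let $\beta$ be the least ordinal with $\tau(\beta,k_2,\dots,k_r)=\xi$.
If $\beta<k_1$, then by remarkability $\beta$ is the value of a term at indiscernibles above $\xi$.
This would eliminate $k_1$, contrary to minimality.
Hence $\beta=k_1$.

Define $f(\gamma)=\tau(\gamma,\aleph_2,\dots,\aleph_r)$ for $\gamma<\aleph_1$.
Then $f\in L[a]$.
By indiscernibility and $\beta=k_1$, the function $f$ is injective on $K\cap\aleph_1$, and thus strictly increasing there.
By (\ref{eq:invariant}) and $k_2\leq\xi$, its values there belong to $I$ and are at least $\aleph_2$.
Their supremum $\mu$ is in $I$, so it is regular in $L[x]$.

The set $Y=\mu\cap{\rm ran}(f)$ belongs to $L[a]$ and is cofinal in $\mu$.
By absoluteness, $L[a]$ satisfies that $x^\#$ does not exist.
Applying Fact \ref{fact:covering} in $L[a]$, we find $Y'\in L[x]$ with $Y\subseteq Y'\subseteq\mu$ and $|Y'|\leq\aleph_1$.
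The order type of $Y'$ is less than $\aleph_2\leq\mu$, which contradicts the regularity of $\mu$ in $L[x]$.
\end{proof}

We use this to certify the well-foundedness of a blueprint in a $\Pi^1_1(x^\#)$ way.
For a blueprint $E$ and a set $T$ of terms, write $M_\lambda=M_\lambda(E)$, and let $I_\lambda$ be the set of values in $M_\lambda$ of terms from $T$ at increasing tuples of the $c_\gamma$.
Let $\Psi(z',E,T)$ be the conjunction of the following:
\begin{itemize}
\item[(a)] $E$ is a blueprint for $x\oplus z'$ containing the sentence $P(x,z')$.
\item[(b)] $M_\om$ is well-founded.
\item[(c)] Each $\tau\in T$ has at least two variables, and $E$ asserts that $\tau(c_0,c_1,\dots)$ is an ordinal below $c_1$.
\item[(d)] $I_\om$ is an infinite set of indiscernibles for $L[x]^{M_\om}$ with theory $x^\#$, and it generates $L[x]^{M_\om}$.
\end{itemize}
Condition (b) is $\Pi^1_1$, and the others are arithmetical in $x^\#,z',E,T$.

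\begin{claim}\label{claim:exists}
$\Psi(z,a^\#,T)$ holds for some $T$.
\end{claim}

\begin{proof}
Let $T$ consist of the terms $\tau$ with at least two variables such that $\tau(k_0,k_1,\dots)\in I\cap k_1$ for tuples from $K$.
We have $M_\om\cong L_\kappa[a]$, where $\kappa$ is the supremum of the first $\om$ elements of $K$.
By Claim \ref{claim:one} and remarkability, adding dummy variables if necessary, $I_\om$ corresponds to $I\cap\kappa$.
Since $\kappa$ is a limit point of $I$, the set $I\cap\kappa$ generates $L_\kappa[x]$ and has theory $x^\#$.
\end{proof}

\begin{claim}\label{claim:sound}
If $\Psi(z',E,T)$ holds, then so does $P(x,z')$.
\end{claim}

\begin{proof}
Let $\lambda$ be a countable limit ordinal.
Every increasing map $\om\to\lambda$ induces an elementary embedding $M_\om\to M_\lambda$ which maps $I_\om$ into $I_\lambda$.
Every element of $M_\lambda$ is in the range of such an embedding, and every finite subset of $I_\lambda$ is contained in the image of $I_\om$ under one.
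Hence (d) also holds for $I_\lambda$ and $M_\lambda$.

For $\gamma<\lambda$, put $I^\gamma=\{\tau(c_\gamma,c_{\gamma+1},\dots):\tau\in T\}$.
By (c) and remarkability,
\[I_\lambda=\bigcup_{\gamma<\lambda}I^\gamma\quad\mbox{and}\quad I^\gamma\subseteq I^0\cup[c_\gamma,c_{\gamma+1}).\]
Each $I^\gamma$ is well-ordered by (b), since it lies in the range of the embedding induced by $i\mapsto\gamma+i$.
Thus $I_\lambda$ is well-ordered.

Consequently, $L[x]^{M_\lambda}$ is generated by a well-ordered set of indiscernibles with theory $x^\#$, so it is well-founded.
It has the same ordinals as $M_\lambda$, so $M_\lambda$ is well-founded too.
As $\lambda$ was arbitrary, $E=(x\oplus z')^\#$.
By (a), $L[x,z']\models P(x,z')$, and $P(x,z')$ follows by absoluteness.
\end{proof}

By Claim \ref{claim:exists}, the $\Sigma^1_2(x^\#)$ statement $\exists z',E,T\;\Psi(z',E,T)$ is true.
By Shoenfield absoluteness it has a witness in $L[x^\#]$, and Claim \ref{claim:sound} completes the proof.
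\end{proof}

\subsection{Proof of Theorem \ref{thm:failure}}
By Fact \ref{fact:delta} (1), there is a $\Pi^1_2$ set $F$ such that
\[r\notin\Delta^1_3(u)\iff\exists w\,F(u,r\oplus w).\]
Each section $F_u$ is nonempty and has no $\Delta^1_3(u)$ member.

For a real $x=u\oplus r$, define the {\em tower over $x$} by $x_0=x$ and $x_{m+1}=x_m^\#$.
The relation ``$(x_m)_{m\in\om}$ is the tower over $x$'' is $\Pi^1_2$, so the tower is a $\Delta^1_3$ function of $x$.
Note that $u$ is recursive in $x_m$, uniformly in $m$.
We say that $x$ is {\em low} if $F_u\cap L[x_m]=\emptyset$ for all $m$.
This is an arithmetical property of the tower, because $x_{m+1}$ tells us whether $F_u$ meets $L[x_m]$.

\begin{claim}\label{claim:low}
Let $x=u\oplus r$.
\begin{enumerate}
\item If $r\in\Delta^1_3(u)$, then $x$ is low.
\item If $x$ is low and $z\in F_u$, then the tower over $x$ belongs to $L[x,z]$.
\end{enumerate}
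\end{claim}

\begin{proof}
(1) Every real in $L[x_m]$ is recursive in $x_{m+1}$, which is $\Delta^1_3(u)$.

(2) If $x_m^\#\notin L[x_m,z]$, then Lemma \ref{lem:paris} gives a member of $F_u$ in $L[x_{m+1}]$, contrary to lowness.
So $x_{m+1}\in L[x_m,z]$, and by induction each $x_m$ is in $L[x,z]$.
By absoluteness, the sequence $(x_m)_{m\in\om}$ is then definable in $L[x,z]$.
\end{proof}

The point is that a single real $z$ works for all low $x$, and the low reals are plentiful enough for diagonalization.
Given $u$ and $y$, write $y=e\fr a$, and put $x(u,y)=u\oplus J(a\oplus y)$.
Define
\[(u,y)\in A\iff x(u,y)\mbox{ is low and }J(a\oplus y)\notin S_e.\]
The second condition can be read off from $e$ and $x(u,y)^\#$.
Thus there is an arithmetical relation $\Theta$ such that $(u,y)\in A$ if and only if $\Theta(e,\vec{x})$ holds for the tower $\vec{x}$ over $x(u,y)$.
In particular, $A$ is $\Delta^1_3(b)$.

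For (1), fix $u$ and $z\in F_u$.
Given $y$, put $j=J((u\oplus z)\oplus y)$.
Since $J$ is a jump operator, $e$, $z$ and $x(u,y)$ are recursive in $j$ by indices which do not depend on $y$.
By Claim \ref{claim:low} (2),
\[y\in A_u\iff(\exists\vec{x}\in L[j])\;\big[\vec{x}\mbox{ is the tower over }x(u,y)\;\land\;\Theta(e,\vec{x})\big].\]
The condition in brackets is $\Pi^1_2$ in $j$ and $\vec{x}$.
Hence $A_u\in\Upsilon_J(u\oplus z)$.

For (2), suppose that $u\geq_Tb$, $a\in\Delta^1_3(u)$, and $A_u=\{y:J(a\oplus y)\in S_e\}$.
Put $y=e\fr a$.
Then $J(a\oplus y)\in\Delta^1_3(u)$, so $x(u,y)$ is low by Claim \ref{claim:low} (1).
Therefore
\[y\in A_u\iff J(a\oplus y)\notin S_e\iff y\notin A_u,\]
a contradiction.

For (3), suppose that $f$ is such a function.
Choose $u\geq_Tb$ such that $f$ is $\Delta^1_3(u)$ and $B\in\Upsilon_J(u)$.
Then $u\oplus f(u)\in\Delta^1_3(u)$, and $A_u\in\Upsilon_J(u\oplus f(u))$ by Observation \ref{obs:class} (1).
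This contradicts (2), and completes the proof.
\qed

\medskip

Our results do not locate the exact boundary at the third level, and the counterexample is specific to that level.

\begin{question}
Does Corollary \ref{cor:section}, for $n=1$, hold for every $B$ such that both $B$ and its complement are in $\bU_{\rm id}$?
Does it fail for every $B\in\bD^1_3$ whose Wadge class includes $\bU_{\rm id}$?
\end{question}

\begin{question}
For $n\geq 2$, is there $B\in\bD^1_{2n+1}$ for which the conclusion of Corollary \ref{cor:section} fails?
\end{question}

\begin{thebibliography}{99}

\bibitem{CMM22}
R.~Carroy, A.~Medini, and S.~M\"uller.
Constructing Wadge classes.
{\em Bull. Symb. Log.}, 28:207--257, 2022.

\bibitem{CMSS}
W.~Chan, S.~M\"uller, F.~Schlutzenberg, and B.~Siskind.
$\Sigma^1_3$ Gandy--Harrington forcing.
arXiv:2611.29432, 2026.

\bibitem{DGHT}
A.~Day, N.~Greenberg, M.~Harrison-Trainor, and D.~Turetsky.
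An effective classification of Borel Wadge classes.
arXiv:2211.07961, 2022.

\bibitem{DJ75}
K.~J. Devlin and R.~B. Jensen.
Marginalia to a theorem of Silver.
In {\em Logic Conference, Kiel 1974}, Lecture Notes in Math. 499, pages 115--142. Springer, 1975.

\bibitem{EMS87}
F.~van Engelen, A.~W. Miller, and J.~Steel.
Rigid Borel sets and better quasiorder theory.
In {\em Logic and Combinatorics}, Contemp. Math. 65, pages 199--222. Amer. Math. Soc., 1987.

\bibitem{HK77}
L.~Harrington and A.~S. Kechris.
$\Pi^1_2$ singletons and $0^\#$.
{\em Fund. Math.}, 95:167--171, 1977.

\bibitem{HK81}
L.~Harrington and A.~S. Kechris.
On the determinacy of games on ordinals.
{\em Ann. Math. Logic}, 20:109--154, 1981.

\bibitem{Jec03}
T.~Jech.
{\em Set Theory}.
Third millennium edition. Springer, 2003.

\bibitem{Kec75}
A.~S. Kechris.
Countable ordinals and the analytical hierarchy, I.
{\em Pacific J. Math.}, 60:223--227, 1975.

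\bibitem{KM19}
T.~Kihara and A.~Montalb\'an.
On the structure of the Wadge degrees of bqo-valued Borel functions.
{\em Trans. Amer. Math. Soc.}, 371:7885--7923, 2019.

\bibitem{KS21}
T.~Kihara and K.~Sasaki.
A syntactic approach to Borel functions: Some extensions of Louveau's theorem.
arXiv:2103.02950, 2021.

\bibitem{Lou80}
A.~Louveau.
A separation theorem for $\Sigma^1_1$ sets.
{\em Trans. Amer. Math. Soc.}, 260:363--378, 1980.

\bibitem{Lou82}
A.~Louveau.
Borel sets and the analytical hierarchy.
In {\em Proceedings of the Herbrand Symposium}. North-Holland, 1982.

\bibitem{Lou83}
A.~Louveau.
Some results in the Wadge hierarchy of Borel sets.
In {\em Cabal Seminar 79--81}, Lecture Notes in Math. 1019, pages 28--55. Springer, 1983.

\bibitem{LSR87}
A.~Louveau and J.~Saint Raymond.
Borel classes and closed games: Wadge-type and Hurewicz-type results.
{\em Trans. Amer. Math. Soc.}, 304:431--467, 1987.

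\bibitem{LSR88}
A.~Louveau and J.~Saint Raymond.
The strength of Borel Wadge determinacy.
In {\em Cabal Seminar 81--85}, Lecture Notes in Math. 1333, pages 1--30. Springer, 1988.

\bibitem{Mos09}
Y.~N. Moschovakis.
{\em Descriptive Set Theory}.
Second edition. Amer. Math. Soc., 2009.

\bibitem{Par74}
J.~B. Paris.
Patterns of indiscernibles.
{\em Bull. London Math. Soc.}, 6:183--188, 1974.

\bibitem{Peq17}
Y.~Pequignot.
Towards better: A motivated introduction to better-quasi-orders.
{\em EMS Surv. Math. Sci.}, 4:185--218, 2017. arXiv:1604.05866.

\bibitem{Sel19}
V.~Selivanov.
A $Q$-Wadge hierarchy in quasi-Polish spaces.
arXiv:1911.02758, 2019.

\end{thebibliography}
\end{document}
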